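\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qmin}{q_{\min}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\ind}{\mathbf 1}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\title{A counterexample and new bounds for the least\\
signless Laplacian eigenvalue of $K_{r+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct $K_4$-free graphs $G$ of every large order $n$ with
$\qmin(G)>0.3344n$, where $\qmin(G)$ denotes the least signless Laplacian
eigenvalue. The Tur\'an graph gives at most $n/3$, so it is not extremal even
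asymptotically. This disproves the conjecture of de Lima, Nikiforov and
Oliveira (2016) that the supremum of $\qmin(G)/n$ over $K_{r+1}$-free graphs
equals $1-2/r$ for every $r\geq3$. In the other direction, we lower the upper
bound for $K_4$-free graphs from $4n/9$ to $(17/4-\sqrt{15})n<0.3771n$, and we
show that for every $r\geq3$ the conjectured coefficient is too small by less
than $2/r^3$, if at all. The examples are unbalanced blow-ups of a wheel. The
upper bounds come from an induction on the clique number, in which Rayleigh
inequalities associated with vertex neighborhoods are averaged.
\end{abstract}

\section{Introduction}\label{sec:introduction}

For a finite simple graph $G$ of order $n\geq1$, let $A_G$ be its adjacency
matrix and $D_G$ its diagonal degree matrix. The least eigenvalue of the
signless Laplacian $Q_G=D_G+A_G$ is
\[
\qmin(G)=\min_{u\ne0}
\frac{\sum_{\{v,w\}\in E(G)}(u_v+u_w)^2}{\sum_{v\in V(G)}u_v^2}.
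\]
Taking vectors with entries $\pm1$ shows that $G$ cannot be made bipartite by
deleting fewer than $n\qmin(G)/4$ edges~\cite{Brandt,LNO}. De Lima, Nikiforov
and Oliveira~\cite{LNO} asked how large $\qmin(G)$ can be when the clique
number is bounded, and introduced the constants
\[
c_r=\sup\left\{\frac{\qmin(G)}{|V(G)|}:G\text{ is }K_{r+1}\text{-free}\right\}.
\]

For $r=2$, the Higman--Sims graph gives $c_2\geq7/50$~\cite{Brandt}. Balogh,
Clemen, Lidick\'y, Norin and Volec~\cite{BCLNV} proved $c_2\leq15/94$, and Cai,
Chen and Zhang~\cite{CCZ} recently proved $c_2=7/50$.

For $r\geq3$, the natural candidate is the Tur\'an graph $T_r(n)$. It satisfies
\begin{equation}\label{eq:turan}
\qmin(T_r(n))\leq\left(1-\frac2r\right)n,
\end{equation}
with equality when $r$ divides $n$; see~\cite{LNO}. De Lima, Nikiforov and
Oliveira made two conjectures. The first says that, for $r\geq3$ and large $n$,
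the graph $T_r(n)$ is the unique $K_{r+1}$-free graph of order $n$ maximizing
$\qmin$. Oboudi~\cite{Oboudi} showed that the uniqueness can fail. The second
is the weaker, asymptotic statement
\begin{equation}\label{eq:conjecture}
c_r=1-\frac2r\qquad\text{for every }r\geq3.
\end{equation}
Toward \eqref{eq:conjecture}, they proved $c_r\leq1-3/(3r-1)$. They also
deduced $c_3\leq4/9$ from Sudakov's theorem~\cite{Sudakov} that a $K_4$-free
graph becomes bipartite after deleting at most $n^2/9$ edges. For
\emph{regular} $K_{r+1}$-free graphs, Brandt~\cite{Brandt} had proved
\begin{equation}\label{eq:brandt}
\qmin(G)\leq\left(5-\frac4r\left(\sqrt{r^2-r}+1\right)\right)n,
\end{equation}
where the coefficient is $0.4006\ldots$ for $r=3$.

We disprove \eqref{eq:conjecture}.
\begin{theorem}\label{thm:counterexample}
There are $K_4$-free graphs $G_n$ of order $n$ such that
\[
\qmin(G_n)=\frac{40}{95+11\sqrt5}\,n+O(1).
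\]
In particular, $c_3\geq40/(95+11\sqrt5)=0.33445\ldots>1/3$.
\end{theorem}
By \eqref{eq:turan}, these graphs exceed $T_3(n)$ by a linear amount for all
large $n$. They are far from regular, with degrees about $0.57n$ and $0.72n$.
The next two theorems limit the amount by which \eqref{eq:conjecture} can fail.
\begin{theorem}\label{thm:K4}
Every $K_4$-free graph $G$ of order $n\geq1$ satisfies
\[
\qmin(G)\leq\left(\frac{17}4-\sqrt{15}\right)n.
\]
\end{theorem}
\begin{theorem}\label{thm:general}
For $r\geq3$, every $K_{r+1}$-free graph $G$ of order $n\geq1$ satisfies
\[
\qmin(G)<\frac{(r-1)^2}{r^2+1}\,n
=\left(1-\frac2r+\frac2{r^3+r}\right)n.
\]
\end{theorem}
Hence $0.3344<c_3<0.3771$. For every $r\geq3$, the coefficient in
Theorem~\ref{thm:general} is smaller than the one in \eqref{eq:brandt}, and no
regularity is assumed. We do not determine $c_3$, and we do not decide whether
$c_r=1-2/r$ for $r\geq4$. Together with the value of $c_2$ from~\cite{CCZ},
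the upper bounds give a sharp inequality for the clique number $\omega(G)$.
\begin{corollary}\label{cor:clique}
Every graph $G$ of order $n$ with at least one edge satisfies
\[
\omega(G)\geq\frac{2n}{n-\qmin(G)}-\frac{14}{43},
\]
and equality holds for the Higman--Sims graph.
\end{corollary}

The graph $G_n$ is the join of an independent set and a balanced blow-up of
$C_5$. For the upper bounds we work with all matrices $aA_G+bD_G$, and let the
ratio $b/a$ change with the clique number. The restriction of such a matrix to
a neighborhood still has the degrees of $G$ on its diagonal, so the induction
hypothesis does not apply to it directly. We remove this obstacle by optimizing
vertex weights, which extends the hypothesis to arbitrary diagonals. The result
is an upper bound on the number of triangles of $G$. One test vector for each
vertex gives a lower bound on the same number. Comparing the two reduces the
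induction step to a quadratic inequality in one variable.

Induction over neighborhoods, combined with a spectral estimate for the number
of triangles, was used by Nikiforov~\cite{Nikiforov} for the least adjacency
eigenvalue of $K_{r+1}$-free graphs. Averages of local Rayleigh inequalities
were applied to $\qmin$ in~\cite{BCLNV,Zhou,CCZ}, and the edge test vector in
Lemma~\ref{lem:triangle-free} is the one from~\cite{BCLNV}. The optimization of
weights follows the method of Motzkin and Straus~\cite{MS}. The three theorems
need no computer calculation. The computer-assisted theorem of~\cite{CCZ} is
used only in Corollary~\ref{cor:clique}.

Section~\ref{sec:preliminary} fixes notation and proves three lemmas, on
blow-ups, on arbitrary diagonals and on triangle-free graphs.
Section~\ref{sec:proof} gives the construction, then the induction step, and
then the upper bounds.

\section{Preliminary}\label{sec:preliminary}

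\paragraph{Graphs and matrices.}
We write $e(G)$ for the number of edges of $G$, and $N_G(v)$ and $\deg_G(v)$
for the neighborhood and degree of a vertex $v$. The subgraph induced by
$S\subseteq V(G)$ is $G[S]$. The column of a matrix $A$ indexed by $v$ is
$A_{:v}$, and $\ind$ is the all-ones vector. For a vector $s$, the diagonal
matrix with entries $s_v$ is $\diag(s)$. For a real symmetric matrix $M$, we
write $\lmin(M)$ for its least eigenvalue, and $M\succeq0$ if it is positive
semidefinite.

\paragraph{Admissible triples.}
Let $r\geq1$. A triple $(a,b,k)$ of nonnegative real numbers is
\emph{$r$-admissible} if
\[
\lmin(aA_G+bD_G)\leq k\,|V(G)|
\]
for every $K_{r+1}$-free graph $G$ with at least one vertex. If $(a,a,k)$ is
$r$-admissible and $a>0$, then $c_r\leq k/a$. The triple $(0,1,0)$ is
$1$-admissible, because a $K_2$-free graph has no edges.

\paragraph{Blow-ups and vertex weights.}
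Let $H$ be a graph, and let $x\in\R^{V(H)}$ have positive entries. With
$X=\diag(x)$, put
\[
M_{a,b}(H,x)=aX^{1/2}A_HX^{1/2}+b\diag(A_Hx).
\]
When $x$ is integral, the blow-up $H^x$ has an independent set $V_v$ of size
$x_v$ for each $v\in V(H)$. The sets $V_v$ and $V_w$ are completely joined if
$\{v,w\}\in E(H)$, and there are no other edges. If $H$ is $K_{r+1}$-free, then
so is $H^x$. The next lemma is standard; the case of $Q_G$ and equal weights
appears in~\cite{LNO}.

\begin{lemma}\label{lem:blow-up}
If $x$ has positive integer entries, then
\begin{equation}\label{eq:blow-up}
\lmin(aA_{H^x}+bD_{H^x})=\lmin(M_{a,b}(H,x)).
\end{equation}
If $(a,b,k)$ is $r$-admissible and $H$ is $K_{r+1}$-free, then every positive
real vector $x$ satisfies
\begin{equation}\label{eq:weighted}
\lmin(M_{a,b}(H,x))\leq k\sum_vx_v.
\end{equation}
\end{lemma}
\noindent\emph{Proof.}
The normalized indicator vectors of the sets $V_v$ are orthonormal. Their span
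is invariant under $aA_{H^x}+bD_{H^x}$, which acts on it with matrix
$M_{a,b}(H,x)$. The orthogonal complement is spanned by vectors that are
supported on a single $V_v$ and have sum zero. Such a vector is an eigenvector
with eigenvalue $b(A_Hx)_v$. This number is a diagonal entry of $M_{a,b}(H,x)$,
so it is at least $\lmin(M_{a,b}(H,x))$. This proves \eqref{eq:blow-up}, and
hence \eqref{eq:weighted} for integral $x$. Both sides of \eqref{eq:weighted}
are continuous and homogeneous of degree one in $x$, so the inequality extends
to rational and then to real $x$.\hfill$\square$

\paragraph{Arbitrary diagonals.}
Admissibility refers only to the degree matrix, but it controls every diagonal
that makes the adjacency matrix positive semidefinite.

\begin{lemma}\label{lem:diagonal}
Let $(a,b,k)$ be $r$-admissible, let $H$ be $K_{r+1}$-free, and let
$s\in\R^{V(H)}$. If $A_H+\diag(s)\succeq0$, then
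\[
a\sum_{v\in V(H)}s_v\geq2b\,e(H)-k\,|V(H)|^2.
\]
\end{lemma}
\noindent\emph{Proof.}
We may assume $V(H)\ne\varnothing$. Consider the quadratic form
\[
\Phi(x)=b\,x^{\mathsf T}A_Hx-a\sum_vs_vx_v^2
\]
on the simplex $\{x\geq0:\sum_vx_v=1\}$, and let $x$ attain its maximum $\mu$.
By the Lagrange condition, the quantity
$\frac12\partial\Phi/\partial x_v=b(A_Hx)_v-as_vx_v$ has the same value for all
$v$ with $x_v>0$. Multiplying by $x_v$ and summing shows that this value is
$\mu$. Thus
\begin{equation}\label{eq:lagrange}
b(A_Hx)_v-\mu=as_vx_v\qquad\text{whenever }x_v>0.
\end{equation}
Let $H'$ be the subgraph induced by the support of $x$. Let $x',s'$ be the
restrictions of $x,s$ to $V(H')$, and put $X'=\diag(x')$. By
\eqref{eq:lagrange},
\[
M_{a,b}(H',x')-\mu I
=a\,(X')^{1/2}\bigl(A_{H'}+\diag(s')\bigr)(X')^{1/2}\succeq0,
\]
since the middle factor is a principal submatrix of $A_H+\diag(s)$. Now
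\eqref{eq:weighted} gives $\mu\leq k$. Evaluating $\Phi$ at the uniform vector,
we obtain
\[
\frac{2b\,e(H)-a\sum_vs_v}{|V(H)|^2}\leq\mu\leq k,
\]
as required.\hfill$\square$

\paragraph{Triangle-free graphs.}
The next lemma starts the induction for Theorem~\ref{thm:K4}. Balanced complete
bipartite graphs attain equality in it.

\begin{lemma}\label{lem:triangle-free}
The triple $(1,2,1/2)$ is $2$-admissible.
\end{lemma}
\noindent\emph{Proof.}
Let $G$ be triangle-free, with $n$ vertices, $m$ edges and adjacency matrix $A$.
The case $m=0$ is trivial, so assume $m\geq1$. Since
\[
\sum_{\{x,y\}\in E(G)}\bigl(\deg_G(x)+\deg_G(y)\bigr)
=\sum_v\deg_G(v)^2\geq\frac{4m^2}n,
\]
some edge $\{x,y\}$ has $\deg_G(x)+\deg_G(y)\geq4m/n$. The sets $N_G(x)$ and
$N_G(y)$ are disjoint and independent. Therefore $u=A_{:x}-A_{:y}$ satisfies
$u^{\mathsf T}u\geq4m/n$, and its values at the ends of an edge are, up to
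order, $(1,-1)$, $(\pm1,0)$ or $(0,0)$. Consequently,
\[
u^{\mathsf T}(A+2D_G)u
=2\sum_{\{v,w\}\in E(G)}(u_v^2+u_vu_w+u_w^2)\leq2m.
\]
The Rayleigh quotient of $u$ is thus at most $n/2$.\hfill$\square$

\section{Proof of the main theorems}\label{sec:proof}

We begin with the construction. For positive integers $h,t$, let $W(h,t)$ be
the blow-up of the wheel with five spokes in which the hub has weight $h$ and
each rim vertex has weight $t$. The rim is a $5$-cycle and has no triangle, so
$W(h,t)$ is $K_4$-free. Its order is $h+5t$. Put $\beta=(3-\sqrt5)/2$.

\begin{lemma}\label{lem:wheel}
We have $\qmin(W(h,t))=t\,\varphi(h/t)$, where
\[
\varphi(z)=\min\left\{z+\beta,\ \frac{z+9-\sqrt{(z+9)^2-80}}2\right\}.
\]
\end{lemma}
\noindent\emph{Proof.}
By \eqref{eq:blow-up}, $\qmin(W(h,t))$ is the least eigenvalue of the
$6\times6$ matrix
\[
\begin{pmatrix}
5t&\sqrt{ht}\,\ind^{\mathsf T}\\
\sqrt{ht}\,\ind&(h+2t)I+tA_{C_5}
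\end{pmatrix}.
\]
On the vectors that vanish at the hub and have sum zero on the rim, its
eigenvalues are $h+2t+2t\cos(2\pi i/5)$ for $i=1,\ldots,4$. The least of these
is $h+\beta t$. On the two-dimensional orthogonal complement, it acts in an
orthonormal basis as
\[
\begin{pmatrix}5t&\sqrt{5ht}\\ \sqrt{5ht}&h+4t\end{pmatrix}.
\]
This matrix has trace $h+9t$ and determinant $20t^2$, so its smaller eigenvalue
gives the second term of the minimum.\hfill$\square$

\medskip
For example, $W(31,16)$ has $111$ vertices, and
\[
\qmin(W(31,16))
=\min\left\{55-8\sqrt5,\ \frac{175-\sqrt{10145}}2\right\}>37=\frac{111}3,
\]
because $320<18^2$ and $10145<101^2$. This single graph already contradicts
\eqref{eq:conjecture}.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:counterexample}:}
Put
\[
\xi=\frac{20}{9-\beta}=2.3207\ldots,\qquad \eta=\xi-\beta=1.9387\ldots.
\]
The numbers $\xi<9-\beta$ have sum $\eta+9$ and product $20$. Hence both terms
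in the definition of $\varphi(\eta)$ equal $\xi$. For $n\geq7$, let
\[
t=\left\lfloor\frac n{\eta+5}\right\rfloor,\qquad h=n-5t,\qquad G_n=W(h,t).
\]
Then $h/t=\eta+O(1/n)$. Since $\varphi$ is Lipschitz near $\eta$,
Lemma~\ref{lem:wheel} gives
\[
\qmin(G_n)=\xi t+O(1)=\frac{\xi}{\eta+5}\,n+O(1).
\]
Finally,
\[
\frac{\eta+5}{\xi}=1+\frac{(5-\beta)(9-\beta)}{20}
=1+\frac{(7+\sqrt5)(15+\sqrt5)}{80}=\frac{95+11\sqrt5}{40},
\]
and this is less than $3$ because $(11\sqrt5)^2=605<25^2$.\hfill$\square$

\medskip
For the upper bounds, we give a sufficient condition for passing from
$r$-admissible to $(r+1)$-admissible triples.

\begin{lemma}\label{lem:step}
Let $(a,b,k)$ be $r$-admissible, with $b>0$, $a\leq b$ and $k\leq b$. Let
$a',b'>0$ and $k'\geq0$. If the quadratic polynomial
\begin{equation}\label{eq:g}
g(c)=(a+b-bc)(b'c-k')-a'c\,(bc-k)
\end{equation}
is nonpositive on $[0,1]$, then $(a',b',k')$ is $(r+1)$-admissible.
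\end{lemma}
\noindent\emph{Proof.}
Suppose that some $K_{r+2}$-free graph $G$ of order $n$, with adjacency matrix
$A$, has $\lmin(a'A+b'D_G)=\theta n$ with $\theta>k'$. Then
\begin{equation}\label{eq:psd}
A+\diag(s)\succeq0,\qquad\text{where}\quad
s_z=\frac{b'\deg_G(z)-\theta n}{a'}.
\end{equation}
Define the densities
\[
p=\frac{2e(G)}{n^2},\qquad
P=\frac1{n^3}\sum_v\deg_G(v)^2,\qquad
T=\frac{\tr(A^3)}{n^3}.
\]
We have $0\leq p<1$, and $P\geq p^2$ by the Cauchy--Schwarz inequality. Also,
\begin{equation}\label{eq:s-sums}
a'\sum_zs_z=n^2(b'p-\theta),\qquad
a'\sum_z\deg_G(z)s_z=n^3(b'P-\theta p).
\end{equation}

We first bound $T$ from above. For each vertex $v$, the graph $G[N_G(v)]$ is
$K_{r+1}$-free. Applying Lemma~\ref{lem:diagonal} to the corresponding
principal submatrix of \eqref{eq:psd} gives
\[
a\sum_{z\in N_G(v)}s_z\geq2b\,e(G[N_G(v)])-k\deg_G(v)^2.
\]
Sum this over $v$, and use $\sum_v2e(G[N_G(v)])=\tr(A^3)$ and
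\eqref{eq:s-sums}. The result is
\begin{equation}\label{eq:upper-T}
a(b'P-\theta p)+a'kP-a'bT\geq0.
\end{equation}

Next we bound $T$ from below. For a real number $c$, associate with each vertex
$v$ the test vector $U^v=A_{:v}-c\ind$. Direct expansion gives
\[
\sum_v(U^v)^{\mathsf T}AU^v=n^3(T-2cP+c^2p),\qquad
\sum_vU^v(z)^2=(1-2c)\deg_G(z)+c^2n.
\]
By \eqref{eq:psd}, $(U^v)^{\mathsf T}(A+\diag(s))U^v\geq0$ for every $v$.
Summing over $v$ and using \eqref{eq:s-sums}, we obtain
\begin{equation}\label{eq:lower-T}
a'(T-2cP+c^2p)+(1-2c)(b'P-\theta p)+c^2(b'p-\theta)\geq0.
\end{equation}

Adding $b$ times \eqref{eq:lower-T} to \eqref{eq:upper-T} eliminates $T$. Thus
\begin{equation}\label{eq:F-nonnegative}
F(c,p,P)\geq0\qquad\text{for every }c\in\R,
\end{equation}
where $F$ is the polynomial
\[
F(c,p,P)=(a+b-2bc)(b'P-\theta p)+a'(k-2bc)P+bc^2\bigl((a'+b')p-\theta\bigr).
\]
Substituting $c$ for $p$ and $c^2$ for $P$ gives
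\begin{equation}\label{eq:F-negative}
F(c,c,c^2)=c\,\bigl[g(c)-(\theta-k')(a+b-bc)\bigr]<0\qquad(0<c<1).
\end{equation}
The coefficient of $P$ in $F$ is $2b(a'+b')(c_*-c)$, where
\[
c_*=\frac{(a+b)b'+a'k}{2b(a'+b')}.
\]
The assumptions on the two triples give $0<c_*<1$.

If $p\geq c_*$, take $c=p$. The coefficient of $P$ is then nonpositive, so
\[
F(p,p,P)\leq F(p,p,p^2)<0
\]
by \eqref{eq:F-negative}. If $p<c_*$, take $c=c_*$. Then $F$ does not depend on
its third argument and is affine in its second. Its value is $-bc_*^2\theta<0$
when the second argument is $0$, and is negative by \eqref{eq:F-negative} when
the second argument is $c_*$. Hence $F(c_*,p,P)<0$. Both cases contradict
\eqref{eq:F-nonnegative}.\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:K4}:}
Put $\gamma=17/4-\sqrt{15}$. Take $(a,b,k)=(1,2,1/2)$, which is $2$-admissible
by Lemma~\ref{lem:triangle-free}, and take $(a',b',k')=(1,1,\gamma)$. Then
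\[
g(c)=(3-2c)(c-\gamma)-c\left(2c-\frac12\right)
=-\left(2c-3+\frac{\sqrt{15}}2\right)^2\leq0.
\]
By Lemma~\ref{lem:step}, the triple $(1,1,\gamma)$ is $3$-admissible, which is
the assertion.\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:general}:}
Fix $r\geq3$. We construct a sequence of triples that starts at $(0,1,0)$ and
ends at a triple whose first two entries are equal.

\paragraph{Step 1. Choosing the triples.}
For $y\geq1$ and $1\leq j\leq r$, put
\[
a_j=\sum_{i=1}^{j-1}\left(1-\frac ij\right)y^i,\qquad
k_j=\sum_{i=1}^{j-1}\left(1-\frac ij\right)y^{-i},\qquad
b_j=1+k_j.
\]
The difference $a_r-k_r$ is continuous in $y$, vanishes at $y=1$, and tends to
infinity with $y$. We may therefore fix $y>1$ such that
\begin{equation}\label{eq:y}
a_r-k_r=\sum_{i=1}^{r-1}\left(1-\frac ir\right)(y^i-y^{-i})=1.
\end{equation}
Thus $a_r=b_r$. The difference $a_j-k_j$ increases with $j$, so $a_j\leq b_j$
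for all $j\leq r$. Moreover, $0\leq k_j<b_j$ for all $j$, and $a_j>0$ for
$j\geq2$.

\paragraph{Step 2. Verifying admissibility.}
We show by induction that $(a_j,b_j,k_j)$ is $j$-admissible. For $j=1$ the
triple is $(0,1,0)$. For the induction step, introduce the polynomials
\[
m_0(x)=0,\qquad m_j(x)=x+x^2+\cdots+x^j,\qquad
R_j(x)=a_j-b_jm_{j-1}(x)+k_jm_j(x).
\]
Since $k_j=b_j-1$ and $b_j=\sum_{i=1}^j(i/j)y^{i-j}$, we have
\[
R_j(x)=a_j+b_jx^j-m_j(x)
=\sum_{i=1}^jy^i\left[1-\frac ij+\frac ij\left(\frac xy\right)^j
-\left(\frac xy\right)^i\right].
\]
Each bracket vanishes at $x=y$ together with its derivative. Hence
\begin{equation}\label{eq:double-root}
R_j(y)=R_j'(y)=0\qquad(1\leq j\leq r).
\end{equation}

Let $1\leq j<r$, and let $g$ be the polynomial \eqref{eq:g} for
$(a,b,k)=(a_j,b_j,k_j)$ and $(a',b',k')=(a_{j+1},b_{j+1},k_{j+1})$. For $x>0$,
put
\[
c(x)=\frac{m_j(x)}{m_{j+1}(x)}=1-\frac1{1+x^{-1}+\cdots+x^{-j}}.
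\]
The second expression shows that $c'(x)<0$. Suppress the argument $x$. From
$m_{j+1}=x(1+m_j)$ and $m_j=x(1+m_{j-1})$, and from the definition of
$R_{j+1}$, we get
\[
c\,(1+m_j)=1+m_{j-1},\qquad
m_{j+1}(b_{j+1}c-k_{j+1})=a_{j+1}-R_{j+1}.
\]
Therefore
\begin{align*}
m_{j+1}\,g(c)
&=(a_j+b_j-b_jc)(a_{j+1}-R_{j+1})-a_{j+1}m_j(b_jc-k_j)\\
&=a_{j+1}\bigl[a_j+b_j-b_jc\,(1+m_j)+k_jm_j\bigr]-(a_j+b_j-b_jc)R_{j+1}\\
&=a_{j+1}R_j-(a_j+b_j-b_jc)R_{j+1}.
\end{align*}
By \eqref{eq:double-root}, the last expression and its derivative vanish at
$x=y$. Since $m_{j+1}(y)>0$ and $c'(y)\ne0$, the number $c(y)$ is a double root
of $g$. The quadratic $g$ has leading coefficient $-b_j(a_{j+1}+b_{j+1})<0$, so
it is nonpositive on $\R$. Lemma~\ref{lem:step} now completes the induction.

Since $a_r=b_r=1+k_r$, admissibility of the last triple gives
\begin{equation}\label{eq:cr}
c_r\leq\frac{k_r}{b_r}=1-\frac2{a_r+b_r}.
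\end{equation}

\paragraph{Step 3. Estimating $a_r+b_r$.}
Write $y=e^\tau$ and $w_i=1-i/r$. With all sums taken over $1\leq i\leq r-1$,
\[
\sum_iw_i=\frac{r-1}2,\qquad
\sum_iw_i\,i=\frac{r^2-1}6,\qquad
\sum_iw_i\,i^2=\frac{r(r^2-1)}{12}.
\]
By \eqref{eq:y},
\[
1=2\sum_iw_i\sinh(i\tau)\geq2\tau\sum_iw_i\,i,
\qquad\text{so}\qquad \tau\leq\frac3{r^2-1}.
\]
In particular, $i\tau\leq3/(r+1)<1$ in every term. For $0\leq z\leq1$, the
power series of $\cosh$ gives
$2(\cosh z-1)\leq2(\cosh1-1)z^2\leq\frac{11}{10}z^2$. Hence
\begin{align*}
a_r+b_r&=r+2\sum_iw_i\bigl(\cosh(i\tau)-1\bigr)\\
&\leq r+\frac{11}{10}\cdot\frac9{(r^2-1)^2}\cdot\frac{r(r^2-1)}{12}
=r+\frac{33r}{40(r^2-1)}<r+\frac1r,
\end{align*}
where the last inequality holds because $7r^2>40$. Substituting into
\eqref{eq:cr} yields
\[
c_r<1-\frac{2r}{r^2+1}=\frac{(r-1)^2}{r^2+1},
\]
which proves the theorem.\hfill$\square$

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:clique}:}
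Put $r=\omega(G)\geq2$ and $\rho=2n/(n-\qmin(G))$. If $r\geq4$, then
Theorem~\ref{thm:general} gives $\rho<r+1/r\leq r+1/4$. If $r=3$, then
Theorem~\ref{thm:K4} gives $\rho\leq2/(\sqrt{15}-13/4)<3+1/4$. In both cases
$\rho<r+14/43$. If $r=2$, we use~\cite[Theorem~1]{CCZ}, which states that
$\qmin(G)\leq7n/50$ for all triangle-free graphs of order $n$. It gives
$\rho\leq100/43=2+14/43$. The Higman--Sims graph has $n=100$, $\omega=2$ and
$\qmin=14$, so it attains equality.\hfill$\square$

\section*{Statement on AI use}
The arguments and the text of this paper were produced by an AI system.

\end{document}
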